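\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\title[Groups of arbitrary height]{On groups of arbitrary height in
Kropholler's hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\clh}{{\scriptstyle\bf H}}
\newcommand{\FF}{\mathfrak F}
\newcommand{\PP}{\mathfrak P}
\newcommand{\XX}{\mathfrak X}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\hf}{{\clh\FF}}
\newcommand{\hp}{{\clh\PP}}
\newcommand{\hx}{{\clh\XX}}
\newcommand{\HF}[1]{{\clh}_{#1}{\FF}}
\newcommand{\HP}[1]{{\clh}_{#1}{\PP}}
\newcommand{\HX}[1]{{\clh}_{#1}{\XX}}
\newcommand{\HY}[1]{{\clh}_{#1}{\YY}}

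\begin{document}

\begin{abstract}
Kropholler's class $\hf$ is filtered by subclasses $\HF\alpha$, one for
each ordinal. This filtration was known to increase as far as the first
uncountable ordinal. We show that it never stabilizes: every ordinal is
the height of a torsion-free group whose finitely generated subgroups
all have finite cohomological dimension. The hierarchy built on any
other class that omits a free group also never stabilizes. For the class
$\PP$ of groups of prime power order we show that
$\HP n\subsetneq\HF n\subsetneq\HP{n+1}$ for every finite $n$, while
$\HP\alpha=\HF\alpha$ for every infinite $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

All classes of groups in this paper contain the trivial group, and
contain every group that embeds in one of their members.
Kropholler~\cite{k1} associates to such a class $\XX$ an increasing
family of classes indexed by the ordinals. The class $\HX0$ is $\XX$
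itself. For $\alpha>0$, a group $G$ lies in $\HX\alpha$ if it has a
finite-dimensional contractible $G$-CW-complex in which each cell
stabilizer lies in $\HX\beta$ for some $\beta<\alpha$. The union of
these classes is $\hx$, and the \emph{height} $h_\XX(G)$ of a group in
$\hx$ is the least $\alpha$ for which $G\in\HX\alpha$. (Some authors
take unions at limit ordinals, which adds one to each infinite height.)
The case of most interest is that of the class $\FF$ of finite groups.
Theorems about $\hf$, such as those concerning groups of type
$\mathrm{FP}_\infty$ in \cite{k1,km}, rest on induction on the height.

It is natural to ask how long this induction really is. For many years
no group of height greater than three was known. Januszkiewicz,
Kropholler and Leary~\cite{jkl} then constructed countable groups of
arbitrarily large countable height, and hence a group of height
$\omega_1$. Their groups contain torsion, and torsion-free groups at all
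countable levels were later found by Fournier-Facio and Sun~\cite{ffs}.
These constructions embed a given group in a finitely generated group
with strong fixed point properties, as in~\cite{abjlms}, and so they
apply only to countable groups. They leave open whether the hierarchy
ever stops. As far as we know, even the equality $\hf=\HF{\omega_1}$ had
not been ruled out.

We show that the hierarchy never stops. Call a group \emph{locally
finite-dimensional} if each of its finitely generated subgroups has
finite cohomological dimension. Such a group is torsion-free.
Theorem~\ref{thm:main} states that every ordinal is the height of a
locally finite-dimensional group in $\hf$. Theorem~\ref{thm:general}
shows that every ordinal is a height in $\hx$ whenever $\XX$ omits some
free group. We also show that heights beyond $\omega_1$ first occur in
cardinality $\aleph_\omega$. No axioms beyond ZFC are used.

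Write $\PP$ for the class of groups of prime power order. Leary and
Nucinkis~\cite{ln} proved that $\FF\subsetneq\HP1\subsetneq\HF1$ and
that $\hf=\hp$. In the final section we extend their comparison to every
level of the two hierarchies. We do not settle the Kropholler--Mislin
conjecture, the open problem discussed in~\cite{ln} of whether every
group in $\HF1$ has a finite-dimensional classifying space for proper
actions.

The main step is to embed an arbitrary group $G$ in a group which is no
higher in the hierarchy, but in which some copy of $G$ fixes a point of
every contractible complex of dimension at most $n$. In
Section~\ref{sec:prod} we show that if a direct product of $n+1$ groups
acts on such a complex, then one factor is covered by few cosets of
stabilizers. In Section~\ref{sec:cosets} we construct factors for which
any such covering must involve a subgroup that contains $G$.

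\section{Actions of direct products}\label{sec:prod}

Homology is taken with integer coefficients, and the empty set is
regarded as a sphere of dimension $-1$.

\begin{proposition}\label{prop:prod}
Let $Q=\Lambda_0\times\cdots\times\Lambda_n$ be a direct product of
groups, and put
$$P_j=\Lambda_0\times\cdots\times\Lambda_{j-1},\qquad
\mu_j=\max\{\aleph_0,|P_j|\},$$
so that $P_0=1$ and $P_{n+1}=Q$. Let $X$ be an acyclic $Q$-CW-complex of
dimension at most $n$. Then for some $j$, the group $\Lambda_j$ is a
union of at most $\mu_j$ left cosets of subgroups, each of which fixes a
point of $X$.
\end{proposition}

\noindent{\sl Proof.} Suppose not. For $j=n+1,n,\ldots,0$ we shall
construct a $P_j$-invariant subcomplex $B_j$ of $X$ with the reduced
homology of a sphere of dimension $n-j$. This gives a contradiction,
since $\widetilde H_n(B_0)\cong H_{n+1}(X,B_0)=0$.

Let $B_{n+1}$ be empty, and suppose that $B=B_{j+1}$ has been
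constructed. It is invariant under $P_j\times\Lambda_j$. As $X$ is
acyclic, $H_*(X,B)$ is infinite cyclic in one degree and zero in all
others. Call a subcomplex of $X$ \emph{small} if it contains $B$, is
$P_j$-invariant, and has at most $\mu_j$ cells outside $B$. Every cell
lies in a finite subcomplex and $|P_j|\leq\mu_j$, so any set of at most
$\mu_j$ cells lies in a small subcomplex.

Choose a small subcomplex $Y_0$ for which $H_*(Y_0,B)\to H_*(X,B)$ is
onto. If $Y_k$ is small, then the pair $(Y_k,B)$ has at most $\mu_j$
cellular cycles. Hence there is a small $Y_{k+1}\supseteq Y_k$ such that
each of these cycles that bounds in $(X,B)$ already bounds in
$(Y_{k+1},B)$. The union $Y$ of the sequence $Y_0,Y_1,\ldots$ is small,
and $H_*(Y,B)\to H_*(X,B)$ is an isomorphism. Thus $Y$ is acyclic.

For cells $\sigma,\tau$ of $Y$ outside $B$, the set
$\{t\in\Lambda_j: t\sigma=\tau\}$ is either empty or a left coset of the
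stabilizer of $\sigma$ in $\Lambda_j$. There are at most $\mu_j$ such
sets, so by our assumption some $t\in\Lambda_j$ lies in none of them.
Since $tB=B$, we have $Y\cap tY=B$. Put $B_j=Y\cup tY$. This subcomplex
is $P_j$-invariant because $t$ commutes with $P_j$. Both $Y$ and $tY$
are acyclic, so the Mayer--Vietoris sequence gives
$\widetilde H_i(B_j)\cong\widetilde H_{i-1}(B)$ for all $i$, as
required. \qed

\begin{remark}
The bound on the dimension is sharp, since a product of $n+1$ free
groups acts freely on a product of $n+1$ trees. The principle that each
increase in cardinality costs one dimension is familiar from the work of
Osofsky~\cite{osofsky} and Mitchell~\cite{mitchell}, and was applied to
locally finite groups in~\cite{dklt}. The argument above is a geometric
form of it.
\end{remark}

\section{Covering a group by cosets}\label{sec:cosets}

Let $G$ be a group, let $T$ be a linearly ordered set, and let $c$ be a
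function from the set of three-element subsets of $T$ to $G$. We call
these subsets \emph{triples}, and we call $c(x)$ the \emph{colour} of
$x$. For a triple $x=\{t_1<t_2<t_3\}$ define a word in the free group
$F(T)$ by
$$w_x=ab\,a^2b\,a^3b\cdots a^{30}b,\quad\text{where}\quad
a=t_1^{-1}t_2t_3^{-1}t_1t_2^{-1}t_3,\quad b=t_1^{-1}t_2.$$
This word is cyclically reduced, has length $2850$, and is a product of
elements $t^{-1}t'$ with $t,t'\in x$. Put $r_x=w_xc(x)^{-1}$, and let
$\Lambda(G,T,c)$ be the quotient of $G*F(T)$ by the normal closure of
all the $r_x$.

\begin{lemma}\label{lem:words}
A subword of length $365$ of one of the cyclic words $w_x^{\pm1}$
determines the triple $x$, the sign, and its own position in that cyclic
word.
\end{lemma}

\noindent{\sl Proof.} Read the subscripts of the letters of $w_x$ modulo
$3$. From one letter to the next the subscript rises by one, except that
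it falls by one at the end of each block $a^jb$. The thirty blocks have
distinct lengths, between $8$ and $182$. So a subword of length $365$
contains a whole block together with a letter on each side of it. It
therefore involves all three elements of $x$, which determines $x$. It
contains two consecutive rises, which never occur in $w_x^{-1}$. The
length of a block between two successive falls determines its position.
The case of $w_x^{-1}$ is symmetric. \qed

\medskip
We use two standard theorems of small cancellation theory. Neither
places any restriction on cardinality.

\begin{itemize}
\item[(A)] Let $R$ be a symmetrized subset of a free product $E$ that
satisfies $C'(1/6)$, with lengths measured in syllables, and let $N$ be
its normal closure. Then each free factor embeds in $E/N$. Each
non-trivial element of $N$ has a reduced factorization $u_1su_2$, where
some element of $R$ has a reduced factorization $ss'$ with $|s|>|s'|$.
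See \cite[Theorem~V.9.3 and Corollary~V.9.4]{ls}.
\item[(B)] Suppose that a presentation satisfies $C'(1/6)$, that no
relator is a proper power, and that no relator is conjugate to another
relator or to the inverse of another. Then its presentation complex is
aspherical. See \cite[Chapters~III and~V]{ls} and \cite{cch,ch}.
\end{itemize}

\begin{proposition}\label{prop:lambda}
The group $\Lambda=\Lambda(G,T,c)$ has the following properties.
\begin{enumerate}
\item The natural map $G\to\Lambda$ is injective.
\item If $Z$ is a contractible $G$-CW-complex, then a contractible
$\Lambda$-CW-complex can be obtained from $\Lambda\times_GZ$ by
attaching free orbits of $1$-cells and $2$-cells.
\item If $G$ is locally finite-dimensional, then so is $\Lambda$.
\end{enumerate}
\end{proposition}

\noindent{\sl Proof.} (1) View $G*F(T)$ as the free product of $G$ and
the infinite cyclic groups $\langle t\rangle$, and let $R$ be the
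symmetrized set generated by the $r_x$. Each letter of $w_x$ is a
syllable. An element of $R$ is obtained by cutting a cyclic word
$r_x^{\pm1}$, either between two syllables or inside one, and so it has
at least $2850$ syllables.

Suppose that $r,r'\in R$ have semi-reduced factorizations with a common
initial factor of at least $368$ syllables. Delete from this factor its
first and last syllables, and then the syllable from $G$ if one remains.
What is left is a word in $T^{\pm1}$ of length at least $365$. By
Lemma~\ref{lem:words}, $r$ and $r'$ come from the same cyclic word, and
their second syllables occupy the same position in it. Their first
syllables are equal, and so $r=r'$. Thus pieces have at most
$367<2850/6$ syllables, and (A) applies.

\medskip\noindent(2) Fix a vertex $z$ of $Z$. For $g\in\Lambda$ and
$t\in T$, attach to $\Lambda\times_GZ$ an edge $e(g,t)$ from $gz$ to
$gtz$, and label it $t$. An element $g$ and a word $s_1\cdots s_k$ in
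$T^{\pm1}$ determine an edge path as follows. Writing
$g_i=gs_1\cdots s_i$, the $i$th edge is $e(g_{i-1},t)$ if $s_i=t$, and is
the reverse of $e(g_i,t)$ if $s_i=t^{-1}$. The path determined by $g$
and $w_x$ runs from $gz$ to $gc(x)z$. For each triple $x$ choose an edge
path $\gamma_x$ in $Z$ from $c(x)z$ to $z$. For each $g$, attach a
$2$-cell $f(g,x)$ along the path determined by $g$ and $w_x$, followed
by $g\gamma_x$. The group $\Lambda$ permutes the new cells freely.

Collapsing each copy of $Z$ to a point is a homotopy equivalence. So it
suffices to prove that the complex $X$ obtained when $Z$ is a point is
contractible. Present $\Lambda$ with generating set $G\sqcup T$, taking
as relators the multiplication table of $G$ and the $r_x$. The complex
$X$ is obtained from the Cayley complex of this presentation by
collapsing disjoint connected subcomplexes, one for each coset $gG$.
Hence $X$ is simply connected.

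Now consider the presentation whose generators are the edges of $X$ and
whose relators are the attaching paths of its $2$-cells. These relators
are cyclically reduced, because their labels are. Suppose that a path of
length $365$ is read on the boundaries of both $f(g,x)$ and $f(g',x')$.
By Lemma~\ref{lem:words} we have $x=x'$, and the two readings have the
same direction and starting position. Since $\Lambda$ permutes the edges
freely, it follows that $g=g'$. So the presentation satisfies all the
hypotheses of (B). Its presentation complex is $X$ with all vertices
identified, which is homotopy equivalent to a wedge of $X$ and some
circles. Hence $X$ is aspherical, and so contractible.

\medskip\noindent(3) Any finitely generated subgroup of $\Lambda$ lies
in the image of a group $\Lambda'=\Lambda(G',T',c')$. Here $T'$ is a
finite subset of $T$, the function $c'$ is the restriction of $c$, and
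$G'$ is a finitely generated subgroup of $G$ containing the values of
$c'$. Applying (2) to a finite-dimensional contractible free
$G'$-CW-complex shows that $\Lambda'$ has finite cohomological
dimension. It remains to check that $\Lambda'\to\Lambda$ is injective.

If it is not, choose $u\in G'*F(T')$ with as few syllables as possible
that is trivial in $\Lambda$ but not in $\Lambda'$. Write $u=u_1su_2$
and $r=ss'$ as in (A), where $r$ comes from the triple $x$. All three
elements of $x$ occur in $s$, so $x\subseteq T'$ and $c(x)\in G'$. The
first syllable of $r$ is a syllable of $u$, so $r$ is conjugate to
$r_x^{\pm1}$ within $G'*F(T')$. Thus $u_1(s')^{-1}u_2$ represents the
same element of $\Lambda'$ as $u$, and it is shorter. This is a
contradiction. \qed

\begin{lemma}\label{lem:colour}
For any group $G$ and infinite cardinal $\mu$, one can choose $T$ and
$c$ so that whenever $T$ is a union of at most $\mu$ subsets, one of
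these subsets contains triples of every colour.
\end{lemma}

\noindent{\sl Proof.} Well-order $G$. Let $T$ be the set of all
functions from $G$ to the successor cardinal $\mu^+$, with any linear
order. Let the colour of a triple be the least element of $G$ at which
its three members do not all agree.

Suppose that $T=\bigcup_{i\in I}A_i$ with $|I|\leq\mu$, and that for
each $i$ the set $A_i$ contains no triple of colour $g_i$. Then the
members of $A_i$ that have a given restriction to $\{g:g<g_i\}$ take at
most two values at $g_i$. Define $f\in T$ recursively. Given $f$ below
$g$, choose $f(g)$ to be different from $f'(g)$ whenever $f'$ agrees
with $f$ below $g$ and lies in some $A_i$ with $g_i=g$. This excludes at
most $\mu$ values, so the choice is possible. Now $f$ lies in some
$A_i$, and taking $g=g_i$ and $f'=f$ gives a contradiction. \qed

\begin{corollary}\label{cor:cosets}
Suppose that $T$ and $c$ have the property in Lemma~\ref{lem:colour}. If
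$\Lambda(G,T,c)$ is a union of at most $\mu$ left cosets $y_iK_i$ of
subgroups, then some $K_i$ contains $G$.
\end{corollary}

\noindent{\sl Proof.} Let $A_i$ be the set of $t\in T$ whose image lies
in $y_iK_i$, and choose $i$ so that $A_i$ contains triples of every
colour. For $t,t'\in A_i$ we have $t^{-1}t'\in K_i$. Hence
$c(x)=w_x$ lies in $K_i$ for every triple $x\subseteq A_i$. \qed

\begin{remark}
The idea of encoding a colouring in small cancellation relations, so
that large sets of generators are forced to generate prescribed
elements, comes from Shelah's construction of J\'onsson
groups~\cite{shelah}; see also~\cite{pr}. We need much less than the
J\'onsson property, which is why the classical colouring by first
difference is enough.
\end{remark}

\section{The hierarchy $\hx$}

\begin{theorem}\label{thm:force}
Let $G$ be any group and let $n\geq0$. There is a direct product
$Q_n=\Lambda_0\times\cdots\times\Lambda_n$, in which each factor has the
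form $\Lambda(G,T,c)$, with the following property. In every acyclic
$Q_n$-CW-complex of dimension at most $n$, the copy of $G$ in one of the
factors fixes a point.
\end{theorem}

\noindent{\sl Proof.} Choose the factors in turn. Once
$\Lambda_0,\ldots,\Lambda_{j-1}$ have been chosen, the cardinal $\mu_j$
of Proposition~\ref{prop:prod} is known. Let
$\Lambda_j=\Lambda(G,T,c)$, where $T$ and $c$ have the property in
Lemma~\ref{lem:colour} for $\mu=\mu_j$. The claim now follows from
Proposition~\ref{prop:prod} and Corollary~\ref{cor:cosets}. \qed

\medskip
As in~\cite{jkl}, we deal with all dimensions at once by taking a free
product. Given $G$, choose a group $Q_n$ as above for each $n$, and put
$$G^+=Q_0*Q_1*Q_2*\cdots.$$
Note that $G^+$ contains $G$, and that its definition does not refer to
any class of groups. Recall that a free product acts on a tree in which
every stabilizer is trivial or conjugate to a factor.

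\begin{proposition}\label{prop:plus}
Let $G$ be a group and let $\XX$ be a class of groups.
\begin{enumerate}
\item If $G\notin\XX$ and $G^+\in\hx$, then $h_\XX(G)<h_\XX(G^+)$.
\item If $\XX$ is closed under finite direct products and
$G\in\HX\alpha$ with $\alpha\geq1$, then $G^+\in\HX{\alpha+1}$.
\item If $G$ is locally finite-dimensional, then so is $G^+$.
\end{enumerate}
\end{proposition}

\noindent{\sl Proof.} (1) The group $G^+$ is not in $\XX$. So it acts on
a contractible complex, of some finite dimension $n$, in which every
stabilizer has height less than $h_\XX(G^+)$. Restrict the action to
$Q_n$. By Theorem~\ref{thm:force}, one of these stabilizers contains a
copy of $G$.

\medskip\noindent(2) Each class $\HX\beta$ is closed under finite direct
products. This follows by induction on $\beta$, since the cell
stabilizers in a product of two complexes are products of cell
stabilizers. Let $Z$ be a complex which shows that $G\in\HX\alpha$.
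Applying Proposition~\ref{prop:lambda}(2) to $Z$, we see that every
$\Lambda(G,T,c)$ lies in $\HX\alpha$. Hence so does every $Q_n$, and the
action of $G^+$ on its tree gives the claim.

\medskip\noindent(3) A finitely generated subgroup of a direct or free
product lies in the product of finitely many finitely generated
subgroups of the factors. So finite direct products and arbitrary free
products of locally finite-dimensional groups are locally
finite-dimensional. Now use Proposition~\ref{prop:lambda}(3). \qed

\begin{corollary}\label{cor:iterate}
Let $\XX$ and $\YY$ be classes of groups such that $\YY$ is closed under
finite direct products and $\YY\subseteq\hx$. Suppose that $G$ lies in
$\HY1$ but not in $\XX$. Then for every $\alpha\geq1$ there is a group
$G_\alpha\in\HY\alpha$ with $h_\XX(G_\alpha)\geq\alpha$. If $G$ is
locally finite-dimensional, then $G_\alpha$ may be chosen to be so too.
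\end{corollary}

\noindent{\sl Proof.} Any set of ordinals is bounded, so a group that
acts on a finite-dimensional contractible complex with stabilizers in
$\hx$ is itself in $\hx$. Hence $\clh\YY\subseteq\hx$. Put $G_1=G$ and
$G_{\alpha+1}=G_\alpha^+$, and for a limit ordinal $\alpha$ let
$G_\alpha$ be the free product of the $G_\beta$ with
$1\leq\beta<\alpha$. The claims follow by induction. At successors we
use Proposition~\ref{prop:plus}, applying (1) to $\XX$ and (2) to $\YY$.
At a limit, the action on the tree shows that $G_\alpha\in\HY\alpha$,
and $h_\XX(G_\alpha)\geq\alpha$ because $G_\alpha$ contains every
earlier $G_\beta$. \qed

\begin{theorem}\label{thm:general}
Let $\XX$ be a class of groups. Suppose that there is a group
$G\notin\XX$ whose finite direct powers all lie in $\hx$. Then every
ordinal is the height of some group in $\hx$. In particular this holds
in each of the following cases:
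\begin{enumerate}
\item some free group is not in $\XX$;
\item $\XX$ is closed under finite direct products and $\HX1\neq\XX$.
\end{enumerate}
\end{theorem}

\noindent{\sl Proof.} Let $\YY$ be the class of groups that embed in a
finite direct power of $G$. By Corollary~\ref{cor:iterate}, the heights
of groups in $\hx$ are unbounded. Given $\alpha\geq1$, let $K$ be a
group whose height is minimal subject to being at least $\alpha$. Then
$K$ acts on a finite-dimensional contractible complex with stabilizers
of height less than $h_\XX(K)$. By minimality these heights are less
than $\alpha$, so $h_\XX(K)=\alpha$. The trivial group has height zero.

In case (1) take $G$ to be free, so that its powers act freely on
products of trees. In case (2) take any $G$ in $\HX1$ but not in $\XX$.
\qed

\begin{remark}
Case (1) includes the classes of virtually cyclic, soluble, amenable and
countable groups. Case (2) says that the hierarchy built on a class
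closed under finite direct products either does not start or does not
stop.
\end{remark}

\section{Heights in $\hf$ and $\hp$}

\begin{theorem}\label{thm:main}
For every ordinal $\alpha$ there is a locally finite-dimensional group
$G$ with $h_\FF(G)=h_\PP(G)=\alpha$. In particular there is no $\alpha$
for which $\HF\alpha$ contains all the torsion-free groups in $\hf$.
\end{theorem}

\noindent{\sl Proof.} We may assume that $\alpha\geq1$. Apply
Corollary~\ref{cor:iterate} to the group $\Z$, with $\XX=\FF$ and with
$\YY$ the class of trivial groups. The resulting group $G_\alpha$ lies
in $\HY\alpha\subseteq\HP\alpha\subseteq\HF\alpha$, and so
$\alpha\leq h_\FF(G_\alpha)\leq h_\PP(G_\alpha)\leq\alpha$. \qed

\begin{remark}
A countable group acts on a tree with finitely generated stabilizers.
So every countable subgroup of a group from Theorem~\ref{thm:main} has
height at most two. Thus no function of the heights of the countable
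subgroups of a group in $\hf$ can bound the height of the group.
\end{remark}

\begin{theorem}
The two hierarchies are related as follows.
\begin{enumerate}
\item For each integer $n\geq0$, we have
$\HP n\subsetneq\HF n\subsetneq\HP{n+1}$.
\item For each infinite ordinal $\alpha$, we have
$\HP\alpha=\HF\alpha\subsetneq\HP{\alpha+1}$.
\end{enumerate}
\end{theorem}

\noindent{\sl Proof.} It is shown in \cite[Section~3]{ln} that
$\FF\subseteq\HP1$, and that the group $SL_\infty(\F_p)$ lies in $\HF1$
but not in $\HP1$. From the first fact, induction gives
$$\HP\alpha\subseteq\HF\alpha\subseteq\HP{1+\alpha}$$
for all $\alpha$. When $\alpha$ is infinite we have $1+\alpha=\alpha$,
which gives the equality in (2). Theorem~\ref{thm:main} shows that
$\HF\alpha\neq\HP{\alpha+1}$ for every $\alpha$.

It remains to find a group in $\HF n$ but not in $\HP n$. For $n=0$ take
a group of order six, and for $n=1$ take $SL_\infty(\F_p)$. If $G$ is
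such a group for some $n\geq1$, then $G^+\in\HF{n+1}$ by
Proposition~\ref{prop:plus}(2), while $h_\PP(G^+)>h_\PP(G)\geq n+1$ by
Proposition~\ref{prop:plus}(1). \qed

\medskip
The sets used in Lemma~\ref{lem:colour} are larger than they need to be.
A more efficient colouring locates the first new level exactly.

\begin{proposition}\label{prop:card}
The least cardinality of a group in $\hf$ of height greater than
$\omega_1$ is $\aleph_\omega$.
\end{proposition}

\noindent{\sl Proof.} Every countable group in $\hf$ has countable
height, and these heights are unbounded in $\omega_1$~\cite{jkl}. A
group of cardinality $\aleph_m$, with $m$ finite, acts on a
finite-dimensional contractible complex in which each stabilizer lies in
a finitely generated subgroup; see \cite[Section~5]{lw}, which extends a
construction from~\cite{dklt}. Hence a group in $\hf$ of cardinality
less than $\aleph_\omega$ has height at most $\omega_1$.

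For the converse, let $G$ be a free product of $\aleph_1$ countable
groups whose heights are unbounded in $\omega_1$. Then $|G|=\aleph_1$
and $h_\FF(G)=\omega_1$. Todor\v{c}evi\'c~\cite{tod} proved that for
each infinite regular cardinal $\kappa$, the pairs from $\kappa^+$ can
be coloured with $\kappa^+$ colours so that every subset of cardinality
$\kappa^+$ contains pairs of every colour. So for each $j\geq0$ we may
colour the pairs from $T_j=\omega_{j+1}$ in this way by elements of $G$.
Let $c_j$ give each triple the colour of its two least elements.

If $T_j$ is a union of at most $\aleph_j$ subsets, then one of them has
cardinality $\aleph_{j+1}$. This subset is unbounded in $T_j$, and so it
contains triples of every colour. The group
$\Lambda_j=\Lambda(G,T_j,c_j)$ has cardinality at most $\aleph_{j+1}$.
Thus $\mu_j\leq\aleph_j$, and these factors may be used in
Theorem~\ref{thm:force}. The resulting group $G^+$ has cardinality at
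most $\aleph_\omega$, and it has height $\omega_1+1$ by
Proposition~\ref{prop:plus}. \qed

\medskip
A group of cardinality $\aleph_\omega$ is the union of an ascending
sequence of smaller subgroups, so if it lies in $\hf$ then its height is
at most $\omega_1+1$. Repeating the construction above with
$T_j=\omega_{\omega+j+2}$ gives a group of height $\omega_1+2$ and
cardinality at most $\aleph_{\omega+\omega}$. We do not know whether
this can be improved.

\begin{question}
What is the least cardinality of a group of height $\omega_1+2$ in
$\hf$?
\end{question}

\end{document}
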